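\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{W_{\mathrm F}}

\begin{document}

\title{Twisted commuting unitaries, squeezed backgrounds and the problem of horizon decoherence in arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
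\maketitle

\begin{abstract}
Danielson, Satishchandran and Wald found that a black hole eventually decoheres a spatial superposition of a charged body if the electromagnetic field is in one of the standard stationary states. We determine what happens in an arbitrary state of the field. First, we prove that unitaries satisfying $U_jU_l=e^{-i\theta}U_lU_j$ for $j<l$ obey the sharp uncertainty relation $\sum_j|\om(U_j)|^p\le1$, where $p=2\pi/\mathrm{dist}(\theta,2\pi\Z)$. Next, we show that the Weyl operators which govern the coherence at different recombination times form such a family, up to a controlled error. The angle $\theta$ is fixed by the static field of the superposition on the horizon. For the Maxwell field outside a Schwarzschild black hole it follows that decoherence occurs in every state if and only if $\theta\notin2\pi\Z$. In that case the possible sequences of coherences lie in a ball of $\ell^p$, and those of density matrices in the Unruh representation fill a smaller ball. For $\theta\le\pi$ we identify the slowest possible decay in continuous time. It is reached by squeezed backgrounds, and its exponent is half that of the Boulware vacuum.
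\end{abstract}

\section{Introduction}

A charged body held in a spatial superposition outside a black hole sends soft radiation through the horizon, however gently the two branches are separated and recombined. Danielson, Satishchandran and Wald observed that this radiation records the branch, and concluded that a black hole will eventually decohere any such superposition \cite{DSW22}. The effect has been extended to general Killing horizons \cite{DSW23,GW24} and related to Ohmic friction in the laboratory \cite{WDC24,BM24}. Its size depends strongly on the initial state of the field. If the superposition is kept for a time $T$, its coherence decays exponentially in $T$ in the Unruh and Hartle--Hawking states, but only as a power of $T$ in the Boulware vacuum \cite{DSW24}. These computations leave open whether the conclusion is a property of the horizon or of the states considered. Can the experimenter protect the superposition by preparing the field in advance, and if not, how slow can the decay be made?

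There are reasons to expect that protection is possible. For one prescribed value of $T$ the coherence is the modulus of the expectation of a single Weyl operator, and squeezing brings it arbitrarily close to one. Moreover, Kraus, Polley and Reents showed long ago that soft photon clouds become square integrable in a background which is squeezed more and more strongly towards zero frequency \cite{KPR77}. The results closest to our question do not decide it. In \cite{DKSW25} the recombination is optimized, but the state is fixed. In \cite{DS25} the decoherence is bounded in terms of the information available behind a general causal horizon, and this information depends on the state. The influence of squeezing on decoherence by soft gravitons in scattering is computed in \cite{Ma26}, and \cite{BT26} finds exceptions to the effect when the black hole itself is treated as a quantum system. We are not aware of an earlier decay estimate valid in all states of the field.

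In this paper we answer both questions. The answer rests on a statement about operators. Let $U_1,U_2,\dots$ be unitaries with $U_jU_l=e^{-i\theta}U_lU_j$ for $j<l$, and put
\begin{equation}\label{p}
p=p(\theta):=\frac{2\pi}{\mathrm{dist}(\theta,2\pi\Z)}\in[2,\infty].
\end{equation}
Our main abstract result, Theorem~\ref{uncertainty}, says that for $p<\infty$ every state $\om$ satisfies
\begin{equation}\label{intro-kraft}
\sum_j|\om(U_j)|^p\le1,
\end{equation}
and that every sequence of $\ell^p$-norm less than $3^{-1/p}$ occurs as a sequence of such expectations. For $\theta=\pi$ this is the familiar inequality for anticommuting observables \cite{TG05,WW08}. We reduce to that case by tensoring with a Gaussian family of angle $\pi-\theta$. This device is borrowed from the proofs that smeared chiral vertex operators are bounded \cite{Re97,CS99}. The exponent and the constant in (\ref{intro-kraft}) come from adapting the Gaussian family to the given state and from a tensor power argument.

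We apply (\ref{intro-kraft}) to the model of \cite{DSW24}, in which the two branches differ by a radial electric dipole outside a Schwarzschild black hole. Let $f_T$ describe the experiment of duration $T$. In the initial state $\om$ the coherence at the end of the experiment is
\begin{equation}\label{coherence}
C_\om(f_T):=|\om(W(f_T))|,
\end{equation}
where $W(f_T)$ is a Weyl operator of the Maxwell field. The operators $W(f_T)$ and $W(f_{T'})$ do not commute, even if $T$ and $T'$ are far apart. Up to a controlled error they commute with a constant phase $e^{\mp i\theta}$, where $\theta>0$ is the squared norm of the memory which the dipole leaves on the horizon. This prevents any single background from serving all durations. We prove that
\begin{equation}\label{intro-dichotomy}
\lim_{T\to\infty}C_\om(f_T)=0\ \text{ for every state }\om\quad\Longleftrightarrow\quad\theta\notin2\pi\Z .
\end{equation}
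No regularity, Gaussianity, stationarity or energy condition is imposed on $\om$. We also find the exact law of decay. Suppose that $\theta\le\pi$, which is the case for a weak or distant source, and let $g$ be a positive non-increasing function. Then
\begin{equation}\label{intro-law}
\inf_{T\ge0}\frac{C_\om(f_T)}{g(T)}>0\ \text{ for some state }\om\quad\Longleftrightarrow\quad\int_0^\infty g(T)^{2\pi/\theta}\,dT<\infty .
\end{equation}
Thus the critical power is $T^{-\theta/2\pi}$, whereas the Boulware vacuum gives $T^{-\theta/\pi}$. The optimal backgrounds are squeezed on all time scales, as in \cite{KPR77}. They arise from a symplectic map which compresses the whole time axis into a bounded interval. Along a sequence of recombination times we determine the optimal behaviour for every $\theta$, and show for $\theta\notin2\pi\Z$ that density matrices in the Unruh representation already achieve it. These statements are collected in Theorem~\ref{main}.

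The paper is structured as follows. Section~\ref{sec:unitaries} contains the proof of (\ref{intro-kraft}) and its converse. In Section~\ref{sec:ccr} we derive the consequences for any linear field with an Ohmic commutator. Section~\ref{sec:bh} introduces the black hole model and states our main result. The low-frequency analysis needed there is carried out in Section~\ref{sec:low}. A convexity argument is deferred to the appendix.

\section{An uncertainty relation for twisted commuting unitaries}\label{sec:unitaries}

\subsection{Families and their profiles}

Scalar products are antilinear in the first argument.

\begin{definition}
Let $\theta\in\R$ and let $J$ be a finite ordered set or $J=\N$. A \emph{$\theta$-family} is a family $(U_j)_{j\in J}$ of unitaries on a Hilbert space such that $U_jU_l=e^{-i\theta}U_lU_j$ for $j<l$. Its \emph{profile} in a unit vector $\Psi$ is the sequence $(\langle\Psi,U_j\Psi\rangle)_{j\in J}$. We denote the set of all such profiles by $K_\theta(J)$.
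\end{definition}

By the GNS construction, nothing changes if unit vectors are replaced with states on the $C^*$-algebra generated by the family.

\begin{lemma}\label{operations}
The sets $K_\theta(J)$ have the following properties.
\begin{enumerate}
\item[(a)] If $b\in K_\theta(J)$ and $b'\in K_{\theta'}(J)$, then $(b_jb'_j)_{j}\in K_{\theta+\theta'}(J)$.
\item[(b)] $K_0(J)$ is the closed unit ball of $\ell^\infty(J)$. If $b\in K_\theta(J)$ and $|b'_j|\le|b_j|$ for all $j$, then $b'\in K_\theta(J)$.
\item[(c)] $K_\theta(J)$ depends on $\theta$ only through $\mathrm{dist}(\theta,2\pi\Z)$.
\item[(d)] Let $J,J'$ be finite and order $J\times J'$ lexicographically. If $b\in K_\theta(J)$ and $b'\in K_\theta(J')$, then $(b_jb'_l)_{(j,l)}\in K_\theta(J\times J')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we take the tensor product of the two families. Any complex number of modulus at most one is the mean of a probability measure on the unit circle. The coordinate functions on a product of circles therefore give the first claim in (b), and the second follows from (a). As for (c), the defining relations are $2\pi$-periodic in $\theta$. Passing to the conjugate Hilbert space maps $K_\theta$ to $K_{-\theta}$ and conjugates the profiles, which is immaterial by (b).

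To prove (d), let $(U_j)$ and $(V_l)$ act on $\mathcal H$ and $\mathcal H'$, with profiles $b$ and $b'$ in $\Psi$ and $\Psi'$. On $\mathcal H\otimes(\mathcal H')^{\otimes J}$ we set $Z_{j,l}:=U_j\otimes V_l^{(j)}$, where $V_l^{(j)}$ acts on the $j$-th copy of $\mathcal H'$. For $j<j'$ the phase between $Z_{j,l}$ and $Z_{j',l'}$ comes from $U_j$ and $U_{j'}$ alone. For $j=j'$ it comes from $V_l$ and $V_{l'}$ alone. Hence $(Z_{j,l})$ is a $\theta$-family, and its profile in $\Psi\otimes(\Psi')^{\otimes J}$ is $(b_jb'_l)$.
\end{proof}

\subsection{Gaussian families}

On the symmetric Fock space over a complex Hilbert space, with vacuum $\Omega$, we use the Weyl operators normalized by
\begin{equation}\label{fock}
\WF(y)\WF(y')=e^{-\frac i2\im\langle y,y'\rangle}\WF(y+y'),\qquad
\langle\Omega,\WF(y)\Omega\rangle=e^{-\|y\|^2/4}.
\end{equation}
For real integrable functions $\nu,\nu'$ on $\R$ we write
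\begin{equation}\label{sform}
s(\nu,\nu'):=\iint\sgn(t'-t)\,\nu(t)\nu'(t')\,dt\,dt'.
\end{equation}
Given $\theta>0$ and a real function $\nu\in L^2(0,1)$, we define a square summable sequence $Y\nu$ by
\begin{equation}\label{Y}
(Y\nu)_n:=\Big(\frac{4\theta}{\pi n}\Big)^{1/2}\int_0^1e^{i\pi nt}\nu(t)\,dt,\qquad n=1,3,5,\dots
\end{equation}
The Fourier series
\[
\sum_{n\text{ odd}}\frac{\sin\pi nu}{n}=\frac\pi4\sgn u,\qquad
\sum_{n\text{ odd}}\frac{\cos\pi nu}{n}=\frac12\log\cot\frac{\pi|u|}2
\]
converge in $L^2(-1,1)$. They give
\begin{align}
\im\langle Y\nu,Y\nu'\rangle&=\theta\,s(\nu,\nu'),\label{ImY}\\
\re\langle Y\nu,Y\nu'\rangle&=\frac{2\theta}\pi\iint\nu(t)\nu'(t')\log\cot\frac{\pi|t-t'|}2\,dt\,dt'.\label{ReY}
\end{align}

\begin{lemma}\label{gaussian}
Let $\theta>0$ and let $w_j>0$ satisfy $\sum_{j\in J}w_j\le1$. Then the sequence $((w_j/3)^{\theta/2\pi})_{j\in J}$ belongs to $K_\theta(J)$.
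\end{lemma}

\begin{proof}
We place consecutive intervals of lengths $w_j$ in $(0,1)$ and let $\nu_j$ be the uniform probability density on the $j$-th interval. By (\ref{fock}) and (\ref{ImY}), the operators $U_j:=\WF(Y\nu_j)$ form a $\theta$-family. The mean of $-\log|t-t'|$ over a square of side $w$ equals $\frac32-\log w$. Since $\cot u\le1/u$ on $(0,\pi/2)$, formula (\ref{ReY}) yields
\[
\frac14\|Y\nu_j\|^2\le\frac\theta{2\pi}\log\frac{2e^{3/2}}{\pi w_j}\le\frac\theta{2\pi}\log\frac3{w_j}.
\]
Thus $\langle\Omega,U_j\Omega\rangle\ge(w_j/3)^{\theta/2\pi}$, and Lemma~\ref{operations}~(b) completes the proof.
\end{proof}

\subsection{The uncertainty relation}

\begin{theorem}\label{uncertainty}
Let $\theta\in\R$ and let $p$ be given by (\ref{p}). Then
\begin{equation}\label{balls}
\{\,b\mid\|b\|_p<3^{-1/p}\,\}\ \subset\ K_\theta(J)\ \subset\ \{\,b\mid\|b\|_p\le1\,\}.
\end{equation}
\end{theorem}

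\begin{remark}
The first inclusion shows that the exponent in the second cannot be lowered. The radius $1$ cannot be lowered either, as is seen from a family with one member.
\end{remark}

\begin{proof}
By Lemma~\ref{operations}~(b), (c) we may assume that $0<\theta\le\pi$, so that $p=2\pi/\theta$. If $\|b\|_p<3^{-1/p}$, we can choose $w_j>3|b_j|^p$ with $\sum_jw_j\le1$. Lemmas~\ref{gaussian} and \ref{operations}~(b) then give the first inclusion.

For the second inclusion it suffices to treat a finite set $J$ and a profile $b$ without zero entries. Suppose first that $\theta=\pi$. Then $U_j^*U_l+U_lU_j^*=2\delta_{jl}$, so $A:=\sum_j\bar b_jU_j$ satisfies $A^*A+AA^*=2\|b\|_2^2$. Therefore
\[
\|b\|_2^4=|\langle\Psi,A\Psi\rangle|^2\le\tfrac12\big(\|A\Psi\|^2+\|A^*\Psi\|^2\big)=\|b\|_2^2,
\]
which is the claim.

Now let $0<\theta<\pi$ and put $q:=2\pi/(\pi-\theta)$, so that $1/p+1/q=1/2$. We write $\Sigma:=\sum_j|b_j|^p$ and apply Lemma~\ref{gaussian} with the angle $\pi-\theta$ and the weights $w_j:=|b_j|^p/\Sigma$. By Lemma~\ref{operations}~(a), the sequence $b_j(w_j/3)^{1/q}$ belongs to $K_\pi(J)$. Since $2+2p/q=p$, the case already treated gives
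\[
1\ge\sum_j|b_j|^2(w_j/3)^{2/q}=3^{-2/q}\,\Sigma^{1-2/q}=3^{-2/q}\,\Sigma^{2/p}.
\]
Hence $\Sigma\le3^{p/q}$. This bound holds for every finite index set and every profile. By Lemma~\ref{operations}~(d) it applies to $b^{\otimes n}\in K_\theta(J^n)$, which gives $\Sigma^n\le3^{p/q}$ for all $n$. Consequently $\Sigma\le1$.
\end{proof}

\section{Coherence in the theory of canonical commutation relations}\label{sec:ccr}

\subsection{Ohmic commutators}

We consider an observable $X(t)$ of a linear field whose commutator is a multiple of the identity and depends only on the time difference:
\begin{equation}\label{commutator}
[X(t),X(t')]=-i\Delta(t-t'),\qquad\Delta(t)=\int_{(0,\infty)}\sin(kt)\,\rho(dk).
\end{equation}
Here $\rho$ is a finite positive measure. It does not depend on any state.

\begin{definition}\label{ohmic}
We call $\rho$ \emph{Ohmic with angle} $\theta>0$ if the signed measure $\lambda(dk):=\rho(dk)-\frac{2\theta}\pi k\,dk$ satisfies $\int_{(0,1)}k^{-2}\,|\lambda|(dk)<\infty$.
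\end{definition}

We assume this throughout the section. Let $\mathcal L:=C_c^\infty(\R;\R)$ and $\hat f(k):=\int e^{ikt}f(t)\,dt$. The exponentials $W(f)$ of $i\int f(t)X(t)\,dt$ satisfy $W(f)^*=W(-f)$ and
\begin{equation}\label{weyl}
W(f)W(f')=e^{-\frac i2\sigma(f,f')}W(f+f'),\qquad
\sigma(f,f'):=\int\im\big(\overline{\hat f}\,\hat f'\big)\,d\rho .
\end{equation}
Derivatives with respect to time are denoted by dots. The form $\sigma$ is non-degenerate. Indeed, $\sigma(f,\dot f)=-\int k|\hat f|^2d\rho$, and $\hat f$ has only countably many zeros if $f\ne0$. If $\rho$ were carried by a countable set, we would have $|\lambda|\ge\frac{2\theta}\pi k\,dk$, contrary to Definition~\ref{ohmic}. Hence the relations (\ref{weyl}) determine a unique $C^*$-algebra $\A$, and this algebra is simple \cite[Theorem~5.2.8]{BR}.

Let $\lambda=\lambda_+-\lambda_-$ be the Jordan decomposition. We define the real-linear map
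\begin{equation}\label{y}
y(f):=\big(\hat f,\overline{\hat f}\,\big)\in L^2(\lambda_+)\oplus L^2(\lambda_-),\qquad\|y(f)\|^2=\int|\hat f|^2\,d|\lambda|<\infty .
\end{equation}

\begin{lemma}\label{splitting}
For all $f,f'\in\mathcal L$ we have $\sigma(f,f')=\theta\,s(\dot f,\dot f')+\im\langle y(f),y(f')\rangle$.
\end{lemma}

\begin{proof}
The contribution of $\lambda$ to (\ref{weyl}) is the second term. The remaining contribution is
\[
\frac{2\theta}\pi\int_0^\infty\im\big(\overline{\hat f}\,\hat f'\big)\,k\,dk
=\frac{2\theta}\pi\lim_{R\to\infty}\iint\dot f(t)\dot f'(t')\int_0^R\frac{\sin k(t'-t)}k\,dk\,dt\,dt'.
\]
The inner integral converges boundedly to $\frac\pi2\sgn(t'-t)$.
\end{proof}

\subsection{Coherence profiles}

We now describe a collection of experiments which begin in the same way and end at different times.

\begin{definition}\label{schedule}
A \emph{schedule} is a sequence $\nu_0,\nu_1,\ldots\in\mathcal L$ with $\int\nu_j=1$ and $\supp\nu_j\subset[t_j,t_{j+1}]$, where $t_0<t_1<\cdots$. Its \emph{protocols} and its \emph{defect} are
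\[
f_j(t):=\int_{-\infty}^t(\nu_0-\nu_j)\in\mathcal L,\quad j\ge1,\qquad\eps:=\sup_{j\ge1}\|y(f_j)\|^2 .
\]
\end{definition}

Thus $\nu_0$ is the rate at which the superposition is opened, and $\nu_j$ is the rate at which it is closed in the $j$-th experiment. The closing manoeuvres may have different shapes and durations. If $\|\nu_j\|_1\le B$ and $\|\dot\nu_j\|_1\le B/\tau$ for all $j\ge0$, then
\begin{equation}\label{defect}
\eps\le4B^2\int k^{-2}\min\{1,(\tau k)^{-2}\}\,|\lambda|(dk).
\end{equation}
The right-hand side is finite, and it tends to zero as $\tau\to\infty$ by dominated convergence. So the defect is small for adiabatic switching, regardless of how long the superposition is kept.

\begin{theorem}\label{profiles}
Consider a schedule with defect $\eps<\infty$, let $p=p(\theta)$, and put $c:=3^{-1/p}e^{-\eps/4}$.
\begin{enumerate}
\item[(a)] Every state $\om$ on $\A$ satisfies $\|(\om(W(f_j)))_{j\ge1}\|_p\le e^{\eps/4}$.
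\item[(b)] For every sequence $b$ with $\|b\|_p<c$ there is a state $\om$ with $\om(W(f_j))=b_j$ for all $j\ge1$.
\item[(c)] Let $\pi_0$ be any unital representation of $\A$. If $p<\infty$, the state in (b) can be chosen to be a density matrix in $\pi_0$. If $p=\infty$, this is possible if the equalities in (b) are required only for finitely many $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $s(\nu_j,\nu_l)=\sgn(l-j)$ for $j,l\ge0$. Hence $s(\dot f_j,\dot f_l)=\sgn(l-j)$ for $j,l\ge1$. With $y_j:=y(f_j)$, Lemma~\ref{splitting} reads
\begin{equation}\label{key}
\sigma(f_j,f_l)=\theta\sgn(l-j)+\im\langle y_j,y_l\rangle .
\end{equation}

(a) Let $\pi_\om$ be the GNS representation of $\om$, and let $\bar y_j$ be the pointwise complex conjugate of $y_j$. Conjugation reverses the sign of the last term in (\ref{key}). Therefore $U_j:=\pi_\om(W(f_j))\otimes\WF(\bar y_j)$ is a $\theta$-family. Its profile in the product of the GNS vector and $\Omega$ is $\om(W(f_j))e^{-\|y_j\|^2/4}$. The claim follows from Theorem~\ref{uncertainty}.

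(b) By Theorem~\ref{uncertainty} there is a $\theta$-family $(U_j)$ with profile $b_je^{\|y_j\|^2/4}$ in some vector $\Psi$. By (\ref{key}), the unitaries $Z_j:=U_j\otimes\WF(y_j)$ satisfy $Z_jZ_l=e^{-i\sigma(f_j,f_l)}Z_lZ_j$. Their expectations in $\Psi\otimes\Omega$ are the numbers $b_j$. The functions $f_j$ are linearly independent, because the $\nu_j$ are. On the subgroup $\Gamma\subset\mathcal L$ which they generate we can thus define
\[
Z\Big(\sum_jn_jf_j\Big):=\exp\Big(\frac i2\sum_{j<l}n_jn_l\,\sigma(f_j,f_l)\Big)Z_1^{n_1}Z_2^{n_2}\cdots,\qquad n_j\in\Z .
\]
These operators satisfy (\ref{weyl}) on $\Gamma$. We let $\om(W(f))$ be the expectation of $Z(f)$ for $f\in\Gamma$, and we set $\om(W(f)):=0$ for $f\notin\Gamma$. A finite linear combination of Weyl operators can be written as $A=\sum_\alpha W(g_\alpha)A_\alpha$, where the $g_\alpha$ lie in different cosets of $\Gamma$ and $A_\alpha\in\mathrm{span}\,W(\Gamma)$. Then $\om(A^*A)=\sum_\alpha\om(A_\alpha^*A_\alpha)\ge0$. Hence $\om$ extends to a state on $\A$ with the required values.

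(c) The representation $\pi_0$ is faithful, since $\A$ is simple. By the Hahn--Banach theorem its density matrices are therefore weak$^*$ dense in the state space. Let $K$ be the set of their sequences $(\om(W(f_j)))_j$, restricted to the chosen finite set of indices if $p=\infty$. This set is bounded in $\ell^p$ by (a), and it is closed under countable convex combinations. By (b), its closure under coordinatewise convergence contains the open ball of radius $c$. Lemma~\ref{convexity} shows that $K$ itself contains this ball.
\end{proof}

\begin{remark}
For $p<\infty$, part (a) says that no state keeps a coherence of at least $\eta$ in more than $(e^{\eps/4}/\eta)^p$ of the experiments. For $\theta\in2\pi\Z$ the operators $W(f_j)$ commute up to the defect, although their generators do not. The same mechanism underlies the grid states of \cite{GKP01}.
\end{remark}

A state is \emph{quasi-free} if $\om(W(f))=e^{im(f)-Q(f)}$ with a real linear form $m$ and a real quadratic form $Q$. For such states the angle is not reduced modulo $2\pi$.

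\begin{corollary}\label{quasifree}
For every $\theta>0$ and every quasi-free state $\om$ we have
\[
\sum_{j\ge1}C_\om(f_j)^{2\pi/\theta}\le e^{\pi\eps/2\theta}.
\]
\end{corollary}

\begin{proof}
Let $\kappa:=\sqrt{\pi/\theta}$. The functions $\kappa f_j$ satisfy (\ref{key}) with the angle $\pi$ and the vectors $\kappa y_j$. The proof of Theorem~\ref{profiles}~(a) gives $\sum_jC_\om(\kappa f_j)^2\le e^{\kappa^2\eps/2}$. It remains to note that $C_\om(\kappa f)=C_\om(f)^{\kappa^2}$.
\end{proof}

\subsection{Squeezed backgrounds and the law of decay}\label{sec:law}

We now fix the shape of the closing manoeuvre and vary its time continuously. Let $\nu_0,\nu\in\mathcal L$ be non-negative functions of integral one, supported in $[-a,0]$ and $[0,a]$, respectively. For $T\ge0$ we put
\begin{equation}\label{fT}
\nu^T(t):=\nu(t-T),\qquad f_T(t):=\int_{-\infty}^t(\nu_0-\nu^T),\qquad\eps_*:=\sup_{T\ge0}\|y(f_T)\|^2 .
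\end{equation}
The estimate (\ref{defect}) shows that $\eps_*<\infty$. Any sequence of times with $T_{j+1}-T_j\ge a$ defines a schedule with defect at most $\eps_*$.

\begin{theorem}\label{law}
Let $p=p(\theta)$.
\begin{enumerate}
\item[(a)] If $\theta\notin2\pi\Z$, then $\lim_{T\to\infty}C_\om(f_T)=0$ for every state $\om$. If in addition $T\mapsto C_\om(f_T)$ is measurable, then
\[
\int_0^\infty C_\om(f_T)^p\,dT\le a\,e^{p\eps_*/4}.
\]
\item[(b)] If $\theta\in2\pi\Z$ and $0<\eta<e^{-\eps_*/4}$, there is a state with $C_\om(f_{ja})=\eta$ for all $j\in\N$.
\item[(c)] Let $g:[0,\infty)\to(0,\infty)$ be non-increasing. There is a quasi-free state with $\inf_TC_\om(f_T)/g(T)>0$ if and only if $\int_0^\infty g^{2\pi/\theta}<\infty$. For $\theta\le\pi$ the same equivalence holds with arbitrary states in place of quasi-free ones.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If the limit were not zero, $C_\om(f_{T_j})$ would be bounded away from zero along a sequence with $T_{j+1}-T_j\ge a$. This contradicts Theorem~\ref{profiles}~(a). For the second claim we apply the same theorem to $T_j=t+(j-1)a$ and integrate over $t\in[0,a]$.

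(b) This is Theorem~\ref{profiles}~(b) for a constant sequence $b$.

(c) Put $q:=2\pi/\theta$. If a state as described exists, then $\sum_jg(ja)^q<\infty$ by Corollary~\ref{quasifree} or Theorem~\ref{profiles}~(a). Since $g$ is non-increasing, $g^q$ is integrable.

Conversely, suppose that $g^q$ is integrable. The function $t\mapsto g(\max\{t-a,0\})^q$ on $[0,\infty)$ is bounded, monotone and integrable, so it has a continuous integrable majorant. Extending this majorant to $\R$ and multiplying it by a small constant $c_1>0$, we obtain the derivative of a $C^1$ map $h:\R\to(0,\frac12)$ such that
\begin{equation}\label{h}
\dot h>0\ \text{ on }\R,\qquad\dot h(t)\ge c_1g(T)^q\quad\text{for }t\in[T,T+a],\ T\ge0 .
\end{equation}
For $u\in\mathcal L$ let $h_*u:=(u/\dot h)\circ h^{-1}$, extended by zero to $(0,1)$. As $h$ is increasing, $s(h_*u,h_*u')=s(u,u')$. By (\ref{ImY}) and Lemma~\ref{splitting}, the real-linear map
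\[
\mathcal Tf:=Y(h_*\dot f)\oplus y(f)
\]
satisfies $\im\langle\mathcal Tf,\mathcal Tf'\rangle=\sigma(f,f')$. Composing it with the Fock vacuum, we obtain the quasi-free state
\begin{equation}\label{background}
\om_h(W(f)):=e^{-\|\mathcal Tf\|^2/4}.
\end{equation}

The kernel in (\ref{ReY}) is non-negative for $|t-t'|\le\frac12$. Thus $\re\langle Yh_*\nu_0,Yh_*\nu^T\rangle\ge0$, and
\[
\|\mathcal Tf_T\|^2\le\|Yh_*\nu_0\|^2+\|Yh_*\nu^T\|^2+\eps_* .
\]
Only the middle term depends on $T$. By (\ref{ReY}), the inequality $\cot u\le1/u$ and (\ref{h}),
\[
\frac14\|Yh_*\nu^T\|^2\le\frac1q\iint\nu^T(t)\nu^T(t')\log\frac1{|h(t)-h(t')|}\,dt\,dt'\le\log\frac1{g(T)}+c_2,
\]
where $c_2$ does not depend on $T$. Hence $C_{\om_h}(f_T)\ge c_3\,g(T)$ with some $c_3>0$.
\end{proof}

\section{Decoherence by a Schwarzschild black hole}\label{sec:bh}

\subsection{The model}

We consider the free quantized Maxwell field in the exterior of a Schwarzschild black hole of mass $M>0$, in Heaviside--Lorentz units with $\hbar=1$. The Killing time is $t$, the area radius is $r$, and the tortoise coordinate $x\in\R$ satisfies $dr/dx=1-2M/r$. Let $\Lambda\ge0$ be minus the Laplacian of the unit sphere. On $L^2(\R\times S^2,dx\,d\Omega)$ we introduce the non-negative self-adjoint operator
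\begin{equation}\label{H}
H:=-\partial_x^2+\Big(1-\frac{2M}r\Big)\frac\Lambda{r^2}.
\end{equation}

Let $E_r$ be the radial electric field in the static orthonormal frame, and put $\psi:=r^2E_r$. The spherical mean of $\psi$ is the total charge, which is central. Maxwell's equations and the canonical commutation relations give $\ddot\psi=-H\psi$, together with the equal-time relations $[\psi,\psi]=[\dot\psi,\dot\psi]=0$ and $[\psi,\dot\psi]=i\Lambda$. This agrees with the mode expansion in \cite[Section~4]{DSW24}. For a real function $S\in C_c^\infty(\R\times S^2)$, the observable $X(t):=\int S\,\psi(t)\,dx\,d\Omega$ therefore has the commutator function
\begin{equation}\label{Delta}
\Delta(t)=\Big\langle S,\Lambda\,\frac{\sin(t\sqrt H)}{\sqrt H}\,S\Big\rangle .
\end{equation}

As in \cite{DSW22,DSW24}, the two branches of the superposition are classical currents. Their difference is a radial electric polarization with spatial shape $S$ and time dependence $f\in\mathcal L$. Thus $S$ is a smooth version of the point dipole of \cite{DSW24}. The scattering operator of each branch is a Weyl operator times a phase, and the quotient of the two is $W(f)$ times a phase. Suppose that the field is initially in a state $\om$, uncorrelated with the branch but possibly correlated with other systems. Then the experiment multiplies the modulus of the off-diagonal element of the body's density matrix by $C_\om(f)=|\om(W(f))|$.

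Let $S_{\ell m}(x)$ be the components of $S$ with respect to real orthonormal spherical harmonics, and put
\[
H_\ell:=-\partial_x^2+V_\ell,\qquad V_\ell:=\Big(1-\frac{2M}r\Big)\frac{\ell(\ell+1)}{r^2}.
\]
We postpone the proof of the next proposition to Section~\ref{sec:low}.

\begin{proposition}\label{angle}
For $\ell\ge1$ the equation $H_\ell\varphi_{\ell m}=S_{\ell m}$ has a unique bounded solution, and this solution has a limit at the horizon $x=-\infty$. Define
\begin{equation}\label{theta}
\theta:=\sum_{\ell\ge1}\sum_m\ell(\ell+1)\,\varphi_{\ell m}(-\infty)^2 .
\end{equation}
\begin{enumerate}
\item[(a)] The sum is finite. If $\theta>0$, then (\ref{Delta}) has the form (\ref{commutator}) with a measure $\rho$ which is Ohmic with angle $\theta$.
\item[(b)] If $S\ge0$ is non-zero and its angular support lies in an open hemisphere, then $\theta>0$.
\end{enumerate}
\end{proposition}

Up to sign, $\ell(\ell+1)\varphi_{\ell m}$ are the components of $r^2E_r$ for the static field of the polarization, away from its support. Hence $\theta$ is the squared $L^2$-norm of the gradient field on the sphere whose divergence is the horizon value of $r^2E_r$. This vector field is the horizon memory of \cite{DSW22}.

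\subsection{Decoherence in arbitrary states}

By a state of the Maxwell field we mean any state on its Weyl algebra.

\begin{theorem}\label{main}
Suppose that the number $\theta$ in (\ref{theta}) is positive. Let $p=p(\theta)$ and let $f_T$ be given by (\ref{fT}).
\begin{enumerate}
\item[(a)] The coherence $C_\om(f_T)$ tends to zero as $T\to\infty$ in every state of the Maxwell field if and only if $\theta\notin2\pi\Z$.
\item[(b)] Let $\theta\notin2\pi\Z$ and consider a schedule with defect $\eps<\infty$. Every state satisfies
\[
\sum_{j\ge1}C_\om(f_j)^p\le e^{p\eps/4}.
\]
Conversely, let $b_j\ge0$ satisfy $\sum_jb_j^p<\frac13e^{-p\eps/4}$. In any unital representation of the field, in particular in the Unruh representation, there is a density matrix with $C_\om(f_j)=b_j$ for all $j$.
\item[(c)] If $\theta\le\pi$, the equivalence (\ref{intro-law}) holds for every positive non-increasing function $g$.
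\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{angle}~(a), the operators $W(f)$, $f\in\mathcal L$, generate a copy of the algebra $\A$ of Section~\ref{sec:ccr} inside the Weyl algebra of the field. States and representations of the field restrict to $\A$, and every state on $\A$ extends to the larger algebra. Part (b) now follows from Theorem~\ref{profiles}, and parts (a) and (c) follow from Theorem~\ref{law}.
\end{proof}

\begin{remark}
In the Boulware vacuum we have $C_\om(f_T)=\exp(-\frac14\int|\hat f_T|^2d\rho)$. By Definition~\ref{ohmic} the integral equals $\frac{4\theta}\pi\log T+O(1)$, so the coherence is of order $T^{-\theta/\pi}$. For $\theta\le\pi$, part (c) shows that a coherence of order $(T\log^2T)^{-\theta/2\pi}$ can be maintained for all large $T$, while one of order $(T\log T)^{-\theta/2\pi}$ cannot.
\end{remark}

\section{Proof of the low-frequency asymptotics}\label{sec:low}

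Here we prove Proposition~\ref{angle}. We use one result from the literature, the local decay of electromagnetic Regge--Wheeler waves due to Donninger, Schlag and Soffer \cite{DSS12}. It implies that for $G\in C_c^\infty(\R\times S^2)$ with vanishing spherical means, and for compact $\mathcal K\subset\R\times S^2$,
\begin{equation}\label{decay}
\big\|H^{-1/2}\sin(t\sqrt H)\,G\big\|_{L^2(\mathcal K)}\le c_{G,\mathcal K}\,(1+|t|)^{-3}.
\end{equation}
The rate obtained in \cite{DSS12} is $t^{-4}$, but (\ref{decay}) is enough for us. Taking $G=\Lambda S$ we get $|\Delta(t)|\le c(1+|t|)^{-3}$.

\begin{lemma}\label{moment}
The function (\ref{Delta}) has the form (\ref{commutator}) with $\rho(dk)=\varrho(k)\,dk$, where
\[
\varrho(k)=\frac{2\theta_0}\pi\,k+O(k^{3/2})\quad\text{as }k\to0,\qquad\theta_0:=\int_0^\infty t\,\Delta(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $n$ be the spectral measure of $\sqrt H$ in the vector $\Lambda^{1/2}S$. It is finite and positive, and $\dot\Delta(t)=\int\cos(kt)\,n(dk)$. Since $\Delta$ is odd and integrable, Fourier inversion for tempered distributions gives
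\[
n(dk)=k\varrho(k)\,dk,\qquad\varrho(k):=\frac2\pi\int_0^\infty\sin(kt)\,\Delta(t)\,dt .
\]
The function $\varrho$ is bounded and non-negative on $(0,\infty)$, and $\varrho\,dk\le n$ on $[1,\infty)$. Hence $\rho$ is a finite positive measure which satisfies (\ref{commutator}). The expansion follows from $|\sin u-u|\le c|u|^{3/2}$ and $\int_0^\infty t^{3/2}|\Delta(t)|\,dt<\infty$.
\end{proof}

It remains to identify $\theta_0$. We choose $R_0$ such that $S$ vanishes for $|x|\ge R_0$.

\begin{lemma}\label{static}
Fix $\ell\ge1$ and $m$, and let $\varphi_z:=(H_\ell+z^2)^{-1}S_{\ell m}$ for $0<z\le1$.
\begin{enumerate}
\item[(a)] We have $2z\|\varphi_z\|_2^2\le c\|S_{\ell m}\|_2^2$, where $c$ does not depend on $\ell$, $m$ and $z$.
\item[(b)] The equation $H_\ell\varphi=S_{\ell m}$ has a unique bounded solution. It has a limit at $-\infty$, and $\lim_{z\to0}2z\|\varphi_z\|_2^2=\varphi(-\infty)^2$.
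\end{enumerate}
\end{lemma}

\begin{proof}
In this proof primes denote derivatives with respect to $x$. Testing the equation against $\varphi_z$ gives
\[
\int\big((\varphi_z')^2+V_\ell\varphi_z^2\big)\,dx\le\|S_{\ell m}\|_2\,\|\varphi_z\|_{L^2(-R_0,R_0)} .
\]
On $[-R_0,R_0]$ the potentials $V_\ell\ge V_1$ have a common positive lower bound. Therefore $\sup_{|x|\le R_0}|\varphi_z|\le c\|S_{\ell m}\|_2$. Outside this interval $\varphi_z''=(V_\ell+z^2)\varphi_z$, and $\varphi_z$ vanishes at infinity. The maximum principle yields
\begin{equation}\label{maximum}
|\varphi_z(x)|\le|\varphi_z(\pm R)|\,e^{-z(|x|-R)}\qquad\text{for }\pm x\ge R\ge R_0 .
\end{equation}
These two bounds prove (a).

They also show that $\varphi_z$ is uniformly bounded. By the differential equation, every sequence $z\to0$ has a subsequence along which $\varphi_z$ converges locally uniformly to a bounded solution of $H_\ell\varphi=S_{\ell m}$. The square of the difference of two bounded real solutions is convex and bounded, hence constant, hence zero because $V_\ell>0$. So the solution $\varphi$ is unique, and $\varphi_z\to\varphi$ locally uniformly.

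As $x\to-\infty$ the potential decays exponentially. Thus $\varphi'$ has a limit, which vanishes because $\varphi$ is bounded. It follows that $\varphi'$ decays exponentially and that $\varphi(-\infty)$ exists. On $[R_0,\infty)$ the function $|\varphi|$ is convex and bounded, so it decreases to a limit. This limit is zero, since otherwise two integrations of $|\varphi|''=V_\ell|\varphi|$ would contradict $\int_{R_0}^\infty(x-R_0)V_\ell\,dx=\infty$.

We now split $2z\|\varphi_z\|_2^2$ at $\pm R$. The middle part tends to zero with $z$. By (\ref{maximum}), the right part is at most $\varphi_z(R)^2$. For the left part we put $\chi(x):=e^{-z(x+R)}\varphi_z(x)$, $x\le-R$. Then $|\chi|\le|\varphi_z(-R)|$ by (\ref{maximum}). Moreover $(e^{2zx}\chi')'=e^{2zx}V_\ell\chi$, and $e^{2zx}\chi'$ vanishes at $-\infty$. Integrating twice, we obtain
\[
|\chi(x)-\varphi_z(-R)|\le\delta(R)\,|\varphi_z(-R)|,\qquad\delta(R):=\int_{-\infty}^{-R}\int_{-\infty}^{x_1}V_\ell(x_2)\,dx_2\,dx_1 .
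\]
Since $\delta(R)\to0$, for large $R$ we have
\[
2z\int_{-\infty}^{-R}\varphi_z^2\,dx=\varphi_z(-R)^2\big(1+O(\delta(R))\big)
\]
uniformly in $z$. We let first $z\to0$ and then $R\to\infty$ to conclude.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{angle}]
(a) By the spectral theorem,
\[
\int_0^\infty e^{-zt}\Delta(t)\,dt=\langle S,\Lambda(H+z^2)^{-1}S\rangle\qquad\text{for }z>0 .
\]
Differentiation in $z$ gives
\[
\int_0^\infty te^{-zt}\Delta(t)\,dt=\sum_{\ell\ge1}\sum_m\ell(\ell+1)\,2z\,\|(H_\ell+z^2)^{-1}S_{\ell m}\|_2^2 .
\]
As $z\to0$, the left-hand side tends to $\theta_0$. On the right-hand side, Lemma~\ref{static}~(a) and the finiteness of $\langle S,\Lambda S\rangle$ allow us to take the limit term by term. Lemma~\ref{static}~(b) then gives $\theta_0=\theta$, and the claim follows from Lemma~\ref{moment}.

(b) The equation $H_1v=0$ has the two positive solutions
\[
v=\frac{r^2}{4M^2},\qquad u=4M^2r^2\int_r^\infty\frac{d\tilde r}{\tilde r^3(\tilde r-2M)} .
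\]
They satisfy $v(-\infty)=1$, $u(+\infty)=0$ and $u\,\partial_xv-v\,\partial_xu=1$. The bounded solution is therefore
\[
\varphi_{1m}(x)=v(x)\int_x^\infty uS_{1m}+u(x)\int_{-\infty}^xvS_{1m},
\]
so that $\varphi_{1m}(-\infty)=\int uS_{1m}\,dx$. We take the polar axis through the centre of the hemisphere. Then $S_{10}$ is non-negative and non-zero, and $\theta\ge2\varphi_{10}(-\infty)^2>0$.
\end{proof}

\begin{remark}
We have $u\sim4M^2/3r$ for $r\gg M$. For a small dipole of moment $qd$ at radius $D\gg M$, so that $\int S=qd/D^2$, the terms with $\ell=1$ contribute approximately $\frac8{3\pi}q^2d^2M^4/D^6$ to $\theta$. Multiplied by the Hawking temperature, this has the scaling $q^2d^2M^3/D^6$ of the decoherence rate in \cite{DSW22}.
\end{remark}

\section{Conclusions}

We have separated the part of horizon decoherence which depends on the state of the field from the part which does not. The exponential decay in the Unruh state can be replaced with a slow power law by changing the state within the same representation. The power law itself is enforced by the commutation relations. Its exponent is $\mathrm{dist}(\theta,2\pi\Z)/2\pi$, and it vanishes only for a discrete set of source strengths. For $\theta\le\pi$ squeezed quasi-free states are optimal. For $\theta>\pi$ they are not, by Corollary~\ref{quasifree} and Theorem~\ref{profiles}.

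Our results concern a free field on a fixed background, coupled to prescribed currents. The upper bounds hold in particular for all Hadamard states and all states of finite energy. We have not shown that the states which saturate them have either property. The states of Theorem~\ref{profiles}~(b) are not regular, those of Theorem~\ref{profiles}~(c) are normal in the chosen representation, and the backgrounds (\ref{background}) are regular on $\A$. It would be interesting to find the optimal decay under a constraint on the energy spent in the preparation.

Sections~\ref{sec:unitaries} and \ref{sec:ccr} use only Definition~\ref{ohmic}, so they apply to any linear environment with an Ohmic commutator. We have verified this hypothesis for radial electric dipoles outside a Schwarzschild black hole. We expect it to hold also for linearized gravity and for other non-degenerate Killing horizons, but we have not carried out the corresponding low-frequency analysis.

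\appendix
\section{A lemma on convex sets}

For completeness we include the following standard variant of the open mapping argument.

\begin{lemma}\label{convexity}
Let $E$ be $\ell^p$ with $1<p<\infty$, or $\mathbb C^N$ with any norm. Let $K\subset E$ be bounded and closed under countable convex combinations. If the closure of $K$ under coordinatewise convergence contains the open ball of radius $c$ around zero, then so does $K$.
\end{lemma}

\begin{proof}
On bounded subsets of $E$, coordinatewise convergence is weak convergence. As $K$ is convex, its weak closure equals its norm closure. The latter therefore contains the closed ball $B$ of radius $c$. Given $\|b\|<c$, we choose $0<\mu<1$ such that $x_0:=b/(1-\mu)\in B$. Inductively, we pick $k_n\in K$ with $\|x_n-k_n\|\le\mu c$ and put $x_{n+1}:=(x_n-k_n)/\mu\in B$. Then $b=\sum_{n\ge0}(1-\mu)\mu^nk_n\in K$.
\end{proof}

\end{document}
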